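\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}

\begin{document}
\title{The $3x+1$ Problem with Small Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noisy $3x+1$ iteration is the Markov chain $X_{k+1}=M_kT(X_k+R_k)$,
where $T$ is the $3x+1$ function, $R_k$ is a random nonnegative integer
and $M_k$ is a random odd multiplier. For every sufficiently small noise
of full support, however rare the perturbations and however thin their
tails, every positive integer $x$ is proved to reach $1$ with probability
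one, in $O(\log x)$ steps on average. The proof shows that every
stationary measure of the chain on the $2$-adic integers has negative
drift.
\end{abstract}

\maketitle

\section{Introduction}

The $3x+1$ function is defined on the integers, and on the ring $\ZZ_2$
of $2$-adic integers, by
\[
T(x)=\begin{cases} x/2 & \text{if $x$ is even},\\
(3x+1)/2 & \text{if $x$ is odd}.\end{cases}
\]
According to the $3x+1$ conjecture, the orbit of every positive integer
contains $1$; see Lagarias \cite{La85}. Much is known about typical
starting values. Terras \cite{Te76} showed that almost all integers have
a smaller iterate, and Tao \cite{Ta22} showed that almost all orbits, in
logarithmic density, attain almost bounded values. Recent refinements
of Tao's theorem are reviewed in \cite[\S1]{PT26}. These results allow a
thin set of orbits that escape to infinity.

Statements about \emph{every} starting value have been obtained by
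modifying the problem. Applegate and Lagarias \cite{AL06} proved the weak
$3x+1$ conjecture of Farkas, in which one may multiply by well-chosen
integers in the course of the iteration. Caraiani \cite{Ca10} proved its
analogue for the $5x+1$ function, most of whose orbits are expected to
diverge. Vasilyev \cite{Va26} proved convergence of all orbits after
altering $T$ on $22$ chosen classes modulo $512$. In these results the
modifications are selected to produce a decrease. The stochastic models
of Lagarias and Weiss \cite{LW92} go to the other extreme and replace
every parity by a coin toss. Doumas and Papanicolaou \cite{DP15} proposed
an intermediate model, in which the $1$ in $3x+1$ is redrawn at random at
each step.

This paper treats modifications that are both blind and arbitrarily rare.
Let $M$ and $R$ be independent random variables, with $M$ an odd positive
integer and $R$ a nonnegative integer, and let $(M_k,R_k)$ be independent
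copies of $(M,R)$. The \emph{noisy $3x+1$ iteration} is
\begin{equation}\label{chain}
X_{k+1}=M_k\,T(X_k+R_k).
\end{equation}
A step with $(M_k,R_k)=(1,0)$ is an exact $3x+1$ step. Call the noise
\emph{admissible} if it satisfies the following two conditions.
\begin{itemize}
\item[(A1)] $M$ takes every odd positive value, and $R$ every nonnegative
value, with positive probability. Both have finite fourth moments.
\item[(A2)] $\PP(M=1,\,R=0)>\sqrt3/2$ and $\EE\log M<\log(2/\sqrt3)$.
\end{itemize}
For example, $R$ and $(M-1)/2$ may be Poisson variables with any mean
$0<\epsilon\le 0.07$. No lower bound is imposed on the frequency of the
perturbations or on their tails. Write $\PP_x$ and $\EE_x$ when $X_0=x$,
and let $\tau$ be the first $k$ with $X_k=1$. The main result is that the
$3x+1$ conjecture becomes true under every such noise.

\begin{theorem}\label{main}
For every admissible noise there are constants $C,c>0$ such that
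\[
\PP_x(\tau>k)\le C\,x\,e^{-ck}
\]
for all integers $x\ge1$ and $k\ge0$. In particular, every positive
integer $x$ reaches $1$ with probability one, and
$\EE_x\tau=O(\log 2x)$.
\end{theorem}

It is clear that a lucky run of perturbations can bring $x$ to $1$, but
the probability of such a run tends to zero as $x$ grows. The difficulty
is to exclude escape to infinity. We do this by proving a decrease on
every residue class. Let $p_k\in\{0,1\}$ be the parity of $X_k+R_k$, and
put
\[
\lambda_n=\prod_{k=0}^{n-1}\frac{3^{p_k}M_k}{2}.
\]
This is the factor by which $n$ steps multiply a very large starting
value. Its law depends only on $X_0 \bmod 2^n$.

\begin{theorem}\label{drift}
For every admissible noise there is a $j\ge1$ such that
$\EE_x\log\lambda_j<0$ for all $x\in\ZZ_2$.
\end{theorem}

Applegate and Lagarias \cite[\S2]{AL06} showed that multipliers alone can
never give a decrease on the class $-1 \bmod 2^j$. Thus
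Theorem~\ref{drift} is false when $R\equiv0$. It is also false for the
$5x+1$ function, as one sees by averaging over $x$.

We have not been able to prove Theorem~\ref{main} without multipliers.
For the simplest additive noise the method still excludes exponential
divergence, something that is not known for $T$ itself.

\begin{theorem}\label{bern}
Let $M\equiv1$, and let $R$ equal $1$ with probability
$\epsilon\in(0,1)$ and $0$ otherwise. Then for every positive starting
integer, $k^{-1}\log X_k\to0$ with probability one.
\end{theorem}

In \S2 we use the multipliers to show that deep falls are not too
improbable from any starting point. In \S3 we deduce that orbits which
fail to contract spread over many residue classes. In \S4 we show that a
stationary measure other than Haar measure confines orbits to few residue
classes. These two facts are played against each other in \S5.

\section{Modified $3x+1$ Iterations}

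We run the chain \eqref{chain} on $\ZZ_2$. Put $e_k=R_k+p_k/3$, so that
$X_{k+1}=\frac12 3^{p_k}M_k(X_k+e_k)$, and define
\[
V_n=\frac1{\lambda_n},\qquad \xi_n=\sum_{k<n}e_kV_k,\qquad
y_n=\lambda_n\xi_n .
\]
Then $V_{n+1}\le2V_n$, the sequence $\xi_n$ is nondecreasing, and
\begin{equation}\label{affine}
X_n=\lambda_nX_0+y_n,\qquad y_n\in\ZZ[1/2],\quad y_n\ge0 .
\end{equation}
Two orbits with the same noise and the same first $n$ parities differ at
time $n$ by $\lambda_n$ times their initial difference, and
$2^n\lambda_n$ is odd. Induction on $n$ therefore gives the following
fact, due to Terras \cite{Te76} in the noiseless case.
\begin{itemize}
\item[(P)] For any fixed values of the noise, the map from
$X_0\bmod2^n$ to $(p_0,\dots,p_{n-1})$ is a bijection onto $\{0,1\}^n$.
\end{itemize}

The aim of this section is a lower bound for $\EE_xV_n$ that is uniform
in $x$. It comes from a single path, consisting of one multiplication
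followed by a nearly exact $3x+1$ orbit.

A \emph{corrected orbit} is a sequence $x_{k+1}=T(x_k+r_k)$ with
$r_k\in\{0,1\}$. The steps with $r_k=1$ are its \emph{corrections}, and
the parities of the $x_k+r_k$ form its \emph{word}. From any starting
point, any word can be obtained by a suitable choice of corrections.

A word of even length $L$ is \emph{balanced} if it has $L/2$ ones and,
for each $i$, its last $i$ letters include at most $3i/5$ ones. An
example is $1010\cdots10$. Each step has the form
$x\mapsto 3^px/2+c$ with $0\le c\le2$, and
$2\sum_{i\ge0}(3^{3/5}/2)^i<60$. So a balanced word gives
\begin{equation}\label{block}
x_L=(3/4)^{L/2}x_0+c,\qquad 0\le c\le60 .
\end{equation}
Fix $0<\delta<1/3$. Call $z\in\ZZ_2$ \emph{cheap} if it has a corrected
orbit of length $L$ with a balanced word and at most $\delta L+2$
corrections. This property depends only on $z\bmod2^L$.

\begin{lemma}\label{cheap}
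If $L$ is even and large enough, then for all integers $0\le b\le120$ and
$0\le h\le L$, the proportion of the class $b \bmod 2^h$ that is not
cheap is at most $\delta/121$.
\end{lemma}

\begin{proof}
Take $z$ uniformly distributed in the class. Let $a_i$ be the number of
odd terms among the first $i$ terms of the $T$-orbit of $z+1$. The first
$h$ parities of this orbit are those of $b+1$, whose orbit enters the
cycle $1,2$ because $1\le b+1\le121$. By (P) the later parities are
independent fair bits. Put $t=\lceil\delta L\rceil$. By Kolmogorov's
inequality,
\[
|a_i-i/2|\le t/10\qquad(0\le i\le L)
\]
with probability $1-O(\delta^{-2}L^{-1})$, uniformly in $b$ and $h$.

When this holds, take $r_0=1$ and make no other correction in the first
$L-t$ steps. In the last $t$ steps force $u=L/2-a_{L-t}$ ones, followed
by zeros. This is possible since $2t/5\le u\le3t/5$. For $i\le t$ the
last $i$ letters include at most $iu/t\le3i/5$ ones. For $i\ge t$ they
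include $L/2-a_{L-i}\le i/2+t/10\le3i/5$ ones. So the word is balanced,
and there are at most $t+1$ corrections.
\end{proof}

Fix such an $L$ with $\delta L\ge2$. Let $F\subset\RR/\ZZ$ be the union
of the closed arcs $[(z-120)/2^L,\,z/2^L]$, taken over the integers $z$
that are not cheap. The next lemma is a finite form of the elementary
classification of measures invariant under all odd multipliers. For much
stronger results of this kind see Einsiedler and Fish \cite{EF10}.

\begin{lemma}\label{mult}
There is a finite nonempty set $\Phi$ of odd positive integers such that,
for every $t\in\RR/\ZZ$, at most $3\delta|\Phi|$ elements $m\in\Phi$
have $mt\in F$.
\end{lemma}

\begin{proof}
{\em Claim. For each $k\ge0$, at most $\delta2^k$ of the points $i/2^k$
of $\RR/\ZZ$ lie in $F$.}

If $i/2^k\in F$, then $\lceil2^{L-k}i\rceil+b$ is not cheap for some
$0\le b\le120$. As $i$ runs modulo $2^k$, this integer is equidistributed
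modulo $2^L$ in the class $b \bmod 2^h$, where $h=\max(L-k,0)$. The claim
follows from Lemma~\ref{cheap}. It implies that $0\notin F$ and, on
letting $k\to\infty$, that $F$ has Lebesgue measure at most $\delta$.

Let $\Phi_N$ be the set of products $\prod p^{a_p}$ over the odd primes
$p\le N$, with $0\le a_p<N$. Suppose that each $\Phi_N$ fails at some
point $t_N$. Let $\mu$ be a weak limit point of the probability measures
$|\Phi_N|^{-1}\sum_{m\in\Phi_N}\delta_{mt_N}$. Since $F$ is closed,
$\mu(F)\ge3\delta$.

For each odd $m\ge1$, the symmetric difference of $m\Phi_N$ and $\Phi_N$
has size $o(|\Phi_N|)$. Hence $\mu$ is invariant under $t\mapsto mt$. The
set of dyadic rationals is contained in its preimage under this map and
has the same mass. It follows that $\mu$ gives no mass to any non-dyadic
rational. Invariance also gives
\[
\mu(F)=\int\frac1J\,\#\{0\le i<J:(2i+1)t\in F\}\,d\mu(t).
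\]
Let $J\to\infty$. For irrational $t$ the integrand tends to the Lebesgue
measure of $F$, by Weyl's theorem. For $t$ of exact denominator
$2^k\ge2$ it tends to the proportion of the odd multiples of $2^{-k}$
that lie in $F$, which is at most $2\delta$ by the claim. For $t=0$ it
vanishes. Thus $\mu(F)\le2\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{path}
For every $x\in\ZZ_2$ and $J\ge1$ there are $m\in\Phi$ and a corrected
orbit of $mx$ of length $JL$, with at most $5\delta JL$ corrections,
whose word has $JL/2$ ones. It ends at $(3/4)^{JL/2}mx+y$ with
$0\le y\le120$.
\end{lemma}

\begin{proof}
Let $t_i$ be the image of $2^{-L}(3/4)^{iL/2}x$ in
$\QQ_2/\ZZ_2=\ZZ[1/2]/\ZZ\subset\RR/\ZZ$. By Lemma~\ref{mult} and
averaging, some $m\in\Phi$ has $mt_i\in F$ for at most $3\delta J$ of the
indices $0\le i<J$.

We build the orbit of $mx$ from $J$ balanced words of length $L$. By
\eqref{block} and $(3/4)^{L/2}\le1/2$, after $i$ such words the orbit is
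at $z=(3/4)^{iL/2}mx+y$, where $y\in\ZZ[1/2]$ and $0\le y\le120$. If
$\bar z$ is an integer congruent to $z$ modulo $2^L$, then
$mt_i=(\bar z-y)/2^L$ in $\RR/\ZZ$. So $z$ is cheap unless $mt_i\in F$.
If $z$ is cheap, continue with a balanced word needing at most
$\delta L+2$ corrections. Otherwise continue with $1010\cdots10$. The
total number of corrections is at most
$J(\delta L+2)+3\delta JL\le5\delta JL$.
\end{proof}

\begin{lemma}\label{fall}
For every admissible noise there is an $\ell\ge1$ such that
$\EE_xV_\ell\ge2$ for all $x\in\ZZ_2$.
\end{lemma}

\begin{proof}
Put $\pi_r=\PP(M=1,R=r)$. By (A1) and (A2) we can choose $\delta$ so that
$\rho=(2/\sqrt3)\,\pi_0\pi_1^{5\delta}>1$. Apply Lemma~\ref{path} to
$T(x)$. Consider the event that $(M_0,R_0)=(m,0)$ and that the next $JL$
steps follow the corrected orbit of $mT(x)$. This event alone gives
\[
\EE_xV_{JL+1}\ge\rho^{JL}\min_{m\in\Phi}\frac{2}{3m}\,\PP(M=m,R=0),
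\]
and the right side exceeds $2$ for large $J$.
\end{proof}

\section{Dispersion of Orbits}

In this section the noise is admissible. The letter $C$ denotes positive
constants that depend only on the noise and may change from line to line.
Let $\sF_k$ be generated by $X_0$ and the noise with indices less than
$k$.

We show that if $y_n$ is large, then $\xi_n$ is unlikely to take any
prescribed value $Y$. The sequence $\xi_k$ never decreases, so it fails
as soon as it passes $Y$. Each time that the remaining distance is
comparable to $V_k$, it has a fixed chance of doing so. For a constant
$K$, to be chosen in Lemma~\ref{creep}, we count these times by
\[
N_n(Y)=\#\{0\le k<n:\ Y-\xi_k\le KV_k\}.
\]

\begin{lemma}\label{kill}
Let $\kappa=\PP(R>K)$, so that $0<\kappa<1$. Conditionally on any values
of all the multipliers $M_k$, and for all $x$, $n$ and $Y,h\ge0$, the
event $\{\xi_n\le Y,\ N_n(Y)\ge h\}$ has probability at most
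$(1-\kappa)^h$.
\end{lemma}

\begin{proof}
If $Y-\xi_k\le KV_k$ and $R_k>K$, then $\xi_{k+1}>Y$. Since $R_k$ is
independent of $\sF_k$ and of all the multipliers,
$\one\{\xi_k\le Y\}(1-\kappa)^{-N_k(Y)}$ is a supermartingale under the
conditional law. It starts at $1$.
\end{proof}

It remains possible that $\xi_k$ creeps up to $Y$ in steps much smaller
than the remaining distance. Lemma~\ref{fall} shows that this is rare.
For $a>0$ and an integer $D\ge0$, let $\sE(n,a,D)$ be the event
\[
a\le\lambda_n<3a,\qquad 2^D\le y_n<2^{D+1}.
\]

\begin{lemma}\label{creep}
There are constants $K\ge1$ and $c_0>0$ such that, for all $x$, $n$, $a$
and $D$,
\[
\PP_x\bigl(\sE(n,a,D),\ N_n(\xi_n)<c_0D\bigr)\le C\,2^{-D/2}.
\]
\end{lemma}

\begin{proof}
With $\ell$ as in Lemma~\ref{fall}, put
$\phi(x)=\sum_{i=0}^{\ell-1}\EE_xV_i$. Then $1\le\phi\le2^\ell$. By the
Markov property,
\[
\EE[\phi(X_{k+1})V_{k+1}\mid\sF_k]-\phi(X_k)V_k
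=(\EE_{X_k}V_\ell-1)V_k\ge V_k .
\]
Fix $Y>0$, and define
\[
Q_k=Y-\xi_k+(\EE R+2)\,\phi(X_k)V_k .
\]
Suppose that $\xi_k\le Y$, so that $Q_k\ge V_k$. Put $u=V_k/Q_k\le1$ and
$t=Q_{k+1}/Q_k$. From $e_k\le R_k+1/3$ and $V_{k+1}\le2V_k$ we obtain
\begin{equation}\label{incr}
\EE[t-1\mid\sF_k]\ge u,\qquad |t-1|\le C(1+R_k)u .
\end{equation}
If also $\xi_{k+1}\le Y$, then $Q_{k+1}\ge V_{k+1}\ge2V_k/(3M_k)$, and so
\[
0<\frac1t\le1+\frac{|Q_{k+1}-Q_k|}{Q_{k+1}}\le CM_k(1+R_k).
\]
The identity $t^{-2}=1-2(t-1)+(t-1)^2(2t^{-1}+t^{-2})$ now gives
\[
t^{-2}\one\{\xi_{k+1}\le Y\}\le1-2(t-1)+CM_k^2(1+R_k)^4u^2 .
\]
When $\xi_{k+1}>Y$ the left side is read as $0$, and the inequality still
holds because $1-2(t-1)+(t-1)^2\ge0$. By \eqref{incr} and (A1) there is a
constant $K\ge1$, depending only on the noise, such that
\[
\EE\bigl[t^{-2}\one\{\xi_{k+1}\le Y\}\mid\sF_k\bigr]\le1-2u+Ku^2 .
\]
The right side is always at most $1+K$. It is at most $1$ if
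$Y-\xi_k>KV_k$, since then $u<1/K$. Hence
$Q_k^{-2}(1+K)^{-N_k(Y)}\one\{\xi_k\le Y\}$ is a supermartingale, and
\begin{equation}\label{super}
\EE_x\bigl[Q_n^{-2}(1+K)^{-N_n(Y)}\one\{\xi_n\le Y\}\bigr]\le Y^{-2}.
\end{equation}

Put $v=1/(3a)$. On $\sE(n,a,D)$ we have $v<V_n\le3v$ and
$2^Dv<\xi_n<6\cdot2^Dv$. So $\xi_n\le Y<\xi_n+v$ for one of the numbers
$Y=iv$, where $i$ is an integer with $2^D<i\le6\cdot2^D$. For this $Y$ we
have $Q_n\le Cv$ and $N_n(Y)\le N_n(\xi_n)$. Summing \eqref{super} over
$i$ bounds the required probability by
\[
5\cdot2^D\,\frac{(Cv)^2}{(2^Dv)^2}\,(1+K)^{c_0D}.
\]
Choose $c_0$ so that $(1+K)^{c_0}=\sqrt2$.
\end{proof}

\begin{lemma}\label{disperse}
There is an $s>0$ such that, for all $x$, $n$, $a$, $D$ and every set
$\Sigma$ of residues modulo $2^D$,
\[
\PP_x\bigl(\sE(n,a,D),\ X_n\bmod2^D\in\Sigma\bigr)\le C\,|\Sigma|\,2^{-sD}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is nonempty. Condition on all the
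multipliers. Then $\lambda_n$ is determined up to a power of $3$, so it
has at most one possible value in $[a,3a)$. Given this value,
\eqref{affine} shows that two values of $y_n$ producing the same residue
$X_n\bmod2^D$ differ by an element of $\ZZ[1/2]\cap2^D\ZZ_2=2^D\ZZ$. If
both lie in $[2^D,2^{D+1})$, they are equal. The event in question
therefore confines $\xi_n$ to a set of at most $|\Sigma|$ values $Y$,
determined by $x$ and the multipliers.

Apply Lemma~\ref{kill} to each of these values. The part of the event on
which $N_n(\xi_n)\ge c_0D$ has probability at most
$|\Sigma|(1-\kappa)^{c_0D}$. The rest is bounded by Lemma~\ref{creep}.
\end{proof}

\section{Stationary Measures}

In this section $M$ and $R$ need not be admissible. A probability measure
$\nu$ on $\ZZ_2$ is \emph{stationary} if $X_1$ has law $\nu$ whenever
$X_0$ does. The transition operator preserves continuous functions, so
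the stationary measures form a compact convex set. Its extreme points are
called \emph{ergodic}.

An ergodic $\nu$ defines a two-sided stationary process
$(X_k,M_k,R_k)_{k\in\ZZ}$, in which the noise from time $k$ on is
independent of $X_k$ and of everything earlier. The shift $\sigma$ of
this process is an ergodic transformation; see \cite[Chapter~I]{Ki86}. We
write $\PP$ and $\EE$ for its law and expectation.

The next lemma says that if $\nu$ is not Haar measure, then a typical
starting point has few likely destinations modulo $2^D$, however long the
chain runs. The reason is that a step of the chain merely magnifies $\nu$
near the current point. So the starting point nearly determines the
appearance of $\nu$ near the destination, and a nonuniform measure looks
different from nearby points.

Such magnifications are familiar from rigidity theorems for
$\times m$-invariant measures, as in Hochman \cite{Ho12}. The idea that
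dispersion should force a stationary measure to be uniform was suggested
by the work of Hochman \cite{Ho14} and of Jordan and Rapaport \cite{JR21}
on overlapping self-similar sets. The proof below uses none of their
results.

\begin{lemma}\label{few}
Let $\nu$ be an ergodic stationary measure other than Haar measure, and
let $\delta>0$. There are sets $\Sigma(x,n,D)$ of residues modulo $2^D$,
depending measurably on $x\in\ZZ_2$, and a constant $C_\delta$ such that
\[
|\Sigma(x,n,D)|\le C_\delta\,2^{\delta D}
\]
and the following holds. With probability one, for all sufficiently large
$D$,
\[
X_0\bmod2^D\in\Sigma(X_{-n},n,D)\qquad\text{for every } n\ge0 .
\]
\end{lemma}

\begin{proof}
For $x$ in the support of $\nu$ and $i\ge0$, let $\mu_i^x$ be the law of
$(X-x)/2^i$, where $X$ has law $\nu$ conditioned on $X\equiv x\pmod{2^i}$.
For odd $A$, write $A\mu$ for the image of a measure $\mu$ under
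multiplication by $A$. Define
\[
A_k=\prod_{i=-k}^{-1}3^{p_i}M_i,\qquad \beta_k=A_k\,\mu_k^{X_{-k}} .
\]

{\em Claim. With probability one, $\beta_k$ converges weakly to a measure
$\beta_\infty$ that is not Haar measure.}

Let $\sG_k$ be generated by the $M_i$, $R_i$ and $p_i$ with $-k\le i<0$.
By (P), it is also generated by this stretch of noise together with
$X_{-k}\bmod2^k$. Given $\sG_k$, the variable $X_{-k}$ thus has law $\nu$
conditioned on its class modulo $2^k$, and $X_0$ is a known affine
function of $X_{-k}$ with slope $A_k/2^k$. It follows that $\beta_k$ is
the conditional law $\nu_k$ of $X_0$ given $\sG_k$, translated by the
actual value of $-X_0$. By martingale convergence, $\nu_k$ converges
almost surely on every residue class. So $\nu_k\to\nu_\infty$ and
$\beta_k\to\beta_\infty$.

The measure $\beta_{k+1}\circ\sigma$ is obtained from $\beta_k$ by
conditioning on $2\ZZ_2$, dividing by $2$, and multiplying by the odd
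number $3^{p_0}M_0$. Hence if $\beta_\infty$ is Haar measure, so is
$\beta_\infty\circ\sigma$. By ergodicity this event has probability $0$
or $1$. In the second case $\nu=\EE\nu_\infty$ would be Haar measure.
This proves the claim.

Choose $0<\gamma<1/2$ with $\gamma+H(\gamma)\le\delta$, where $H$ is the
binary entropy function. By the claim there is a $d\ge1$ such that
$\beta_\infty$ is nonuniform modulo $2^d$ with probability greater than
$1-\gamma$. From now on we reduce all these measures modulo $2^d$, and
let $\|\cdot\|$ be the $\ell^1$ norm. Let $\Delta(\mu)$ be the least
distance between $\mu$ and a translate of $\mu$ by an odd number. An odd
number generates $\ZZ/2^d\ZZ$, so $\Delta(\mu)=0$ only if $\mu$ is
uniform. Both $\Delta$ and the norm are unchanged by odd multiplications.
We can therefore choose $\eta>0$ and $k_0$ so that the event
\[
\Omega_0=\{\Delta(\beta_k)>2\eta\text{ and }\|\beta_k-\beta_{k'}\|\le\eta
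\text{ for all }k,k'\ge k_0\}
\]
has probability greater than $1-\gamma$.

For $i,n\ge0$, and with $A'=A_i\circ\sigma^i$, the definitions give
\[
\beta_i\circ\sigma^i=A'\mu_i^{X_0},\qquad
\beta_{n+i}\circ\sigma^i=A'A_n\,\mu_{n+i}^{X_{-n}} .
\]
So if $i\ge k_0$ and the sample point lies in $\sigma^{-i}\Omega_0$, then
for every $n\ge0$ the inequalities
\begin{equation}\label{view}
\Delta(\mu_i^z)>2\eta,\qquad \|\mu_i^z-A\mu_{n+i}^x\|\le\eta
\end{equation}
hold with $z=X_0$, $x=X_{-n}$ and $A=A_n$. By the ergodic theorem, almost
surely and for all large $D$, there are at least $(1-\gamma)D$ such
indices $i<D$.

Define $\Sigma(x,n,D)$ to consist of the residues modulo $2^D$ of those
$z$ in the support of $\nu$ with the following property: there are an odd
residue $A$ modulo $2^d$ and a set $I\subset\{0,\dots,D-1\}$ with
$|I|\ge(1-\gamma)D$ such that \eqref{view} holds for all $i\in I$. For
$x$ outside the support take the empty set. On the support,
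$\Sigma(x,n,D)$ depends only on $x\bmod2^{n+D+d}$. It remains to bound
its size.

Fix $A$ and $I$, and suppose that two points $z,z'$ with this property
first differ at binary digit $i<D$. Then $\mu_i^{z'}$ is a translate of
$\mu_i^z$ by an odd number. If $i\in I$, the first inequality in
\eqref{view} gives $\|\mu_i^z-\mu_i^{z'}\|>2\eta$, while the second gives
$\|\mu_i^z-\mu_i^{z'}\|\le2\eta$. So $i\notin I$. The residue
$z\bmod2^D$ is therefore determined by its digits outside $I$, leaving at
most $2^{\gamma D}$ possibilities. There are at most $2^d$ choices of $A$
and at most $2^{H(\gamma)D}$ choices of $I$. Hence
$|\Sigma(x,n,D)|\le2^d\,2^{\delta D}$.
\end{proof}

\section{Completion of Proofs}

The \emph{drift} of a stationary measure $\nu$ is
$\chi(\nu)=\int\EE_x\log\lambda_1\,d\nu(x)$. Under Haar measure the
parity $p_0$ is a fair bit, so the drift is $\EE\log M-\log(2/\sqrt3)$.
This is negative for admissible noise and for the noise of
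Theorem~\ref{bern}.

\begin{lemma}\label{negative}
For admissible noise, every ergodic stationary measure has negative
drift.
\end{lemma}

\begin{proof}
Suppose that $\nu$ is ergodic and $\chi(\nu)\ge0$. Then $\nu$ is not Haar
measure. Apply Lemma~\ref{few} with $\delta=s/2$, where $s$ comes from
Lemma~\ref{disperse}. Let $G$ be the event that its conclusion holds for
all $D\ge D_0$. Take $D_0$ so large that $B=G\cap\{R_0\ge1\}$ has
positive probability. Constants may now depend on $\nu$ and $D_0$.

On $\sigma^{-n}G$ we have $X_n\bmod2^D\in\Sigma(X_0,n,D)$ for all
$D\ge D_0$. Condition on $X_0$, apply Lemma~\ref{disperse}, and sum over
$D$. This gives
\begin{equation}\label{key}
\PP\bigl(\sigma^{-n}G,\ a\le\lambda_n<3a,\ y_n\ge t\bigr)\le C\,t^{-s/2}
\end{equation}
for all $n\ge1$, $a>0$ and $t\ge1$. We use \eqref{key} twice: first to
show that $\log\lambda_n$ has only logarithmic fluctuations, and then to
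show that this is impossible.

On $B$ we have $e_0\ge1$, and hence $y_n\ge\lambda_n$. Apply \eqref{key}
with both $a$ and the threshold equal to $3^it$, and sum over $i\ge0$. We
find that
\[
\PP(B\cap\sigma^{-n}B,\ \lambda_n\ge t)\le C\,t^{-s/2}\qquad(t\ge1).
\]
Let $\PP_B$ be the law conditioned on $B$. Let $0<n_1<n_2<\cdots$ be the
return times of the shift to $B$, and put $S_k=\log\lambda_{n_k}$. Define
\[
Z=\sup_k\,\bigl(S_k-\tfrac4s\log n_k\bigr)^+ .
\]
For $z\ge0$ we have $\PP_B(Z>z)\le C\sum_nn^{-2}e^{-sz/2}$, so $Z$ is
integrable. Kac's formula, in its version for integrable functions, gives
\[
\EE_B\,n_k=\frac{k}{\PP(B)},\qquad
\EE_B\,S_k=\frac{k\,\chi(\nu)}{\PP(B)}\ge0 .
\]
Therefore, by Jensen's inequality,
\[
\EE_B|S_k|\le2\,\EE_BS_k^+\le2\,\EE_BZ+\frac8s\log\frac{k}{\PP(B)}
\le C\log(k+1).
\]

Let $J$ be large. By Markov's inequality there is a constant $C_1$ such
that, with $\PP_B$-probability at least $1/2$, we have $n_J\le C_1J$ and
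at least $J/2$ of the indices $k\le J$ satisfy $|S_k|\le C_1\log J$.
Cover $[-C_1\log J,\,C_1\log J]$ by $O(\log J)$ disjoint intervals of the
form $[\log a,\log3a)$. For each interval, discard the first
$\lceil\sqrt J\rceil$ indices $k$ for which $S_k$ lies in it. At least
$J/3$ indices remain.

Let $k$ be a remaining index and put $n=n_k$. At least $\sqrt J$ earlier
return times $i$ have $\lambda_n/\lambda_i\ge1/3$, and $e_i\ge1$ at each
of them. Thus
\[
y_n=\sum_{i<n}e_i\,\frac{\lambda_n}{\lambda_i}\ge\frac{\sqrt J}{3}.
\]
Take the expected number of such times $n$, and bound it by summing
\eqref{key} over $n\le C_1J$ and over the intervals. We obtain
\[
\frac{\PP(B)}{6}\,J\le C\,J^{1-s/4}\log J ,
\]
which is false for large $J$.
\end{proof}

The passage from stationary measures to all starting points is a standard
compactness argument.

\begin{lemma}\label{uniform}
Suppose that $\EE\log M<\infty$ and that every ergodic stationary measure
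has drift less than $\gamma$. Then there is a $j\ge1$ such that
$\EE_x\log\lambda_j<\gamma j$ for all $x\in\ZZ_2$.
\end{lemma}

\begin{proof}
Otherwise, for each $j$ choose $x_j$ with
$\EE_{x_j}\log\lambda_j\ge\gamma j$, and average the laws of
$X_0,\dots,X_{j-1}$ started from $x_j$. A weak limit point of these
averages is stationary. It has drift at least $\gamma$, because
$x\mapsto\EE_x\log\lambda_1$ is continuous. The continuous affine
function $\chi$ attains its maximum at an extreme point, and this gives a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drift}]
Combine Lemma~\ref{negative} with Lemma~\ref{uniform} for $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $j$ from Theorem~\ref{drift}. The function
$\theta\mapsto\EE_x\lambda_j^\theta$ is finite on $[0,1]$, equals $1$ at
$0$, and has negative right derivative there. Only the finitely many
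classes $x\bmod2^j$ matter. So there are $0<\theta\le1$ and $r<1$ with
$\EE_x\lambda_j^\theta\le r$ for all $x$. Also $\EE_xy_j$ is bounded, so
\eqref{affine} gives $\EE_xX_j^\theta\le rx^\theta+C$ for all integers
$x\ge1$. Iterating,
\[
\EE_xX_J^\theta\le rx^\theta+C',\qquad C'=C/(1-r),
\]
for every positive multiple $J$ of $j$.

Choose $x_0$ so that $C'\le\frac12(1-r)x^\theta$ for $x>x_0$, and fix a
multiple $J\ge x_0$ of $j$. The step $x\mapsto\lceil x/2\rceil$ always
has probability at least $\min(\pi_0,\pi_1)$. Hence
$\PP_x(\tau\le J)\ge\kappa'$ for $x\le x_0$, where
$\kappa'=\min(\pi_0,\pi_1)^J$. Put $b=2C'/\kappa'$ and
$\Psi(x)=x^\theta+b$. Then
\[
\EE_x[\Psi(X_J)\one\{\tau>J\}]\le
\begin{cases}
rx^\theta+(1-\kappa'/2)\,b&\text{if }x\le x_0,\\
\frac12(1+r)x^\theta+b&\text{if }x>x_0.
\end{cases}
\]
Since $x^\theta\ge1$, both bounds are at most $r'\Psi(x)$ for some
constant $r'<1$. The Markov property gives
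$\PP_x(\tau>iJ)\le(r')^i\Psi(x)$ for all $i\ge0$, which is the stated
tail bound. Summing $\min(1,Cxe^{-ck})$ over $k$ gives the bound for
$\EE_x\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bern}]
We first show that no ergodic stationary measure $\nu$ has positive
drift. If one does, it is not Haar measure. Also $V_k$ decays
exponentially, so $\xi_\infty=\lim\xi_k$ is finite almost surely. Choose
$K$ with $\PP(\xi_\infty\le K)>1/2$, and define $N_n$ using this $K$.
Since $(\xi_\infty-\xi_k)/V_k=\xi_\infty\circ\sigma^k$, the ergodic
theorem shows that $\PP(N_n(\xi_n)\ge n/2)\to1$.

Fix $b$ with $2^{b-1}>K$, and put $\kappa=\min(\epsilon,1-\epsilon)^b$.
After any time $k$ counted by $N_n(Y)$, there is conditional probability
at least $\kappa$ that the next $b-1$ parities are even and that
$R_{k+b-1}=1$. In that case $\xi_{k+b}>Y$. Select counted times
$k\le n-b$ greedily, at least $b$ apart. This gives, for all $x$ and $Y$,
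\[
\PP_x\bigl(\xi_n\le Y,\ N_n(Y)\ge n/2\bigr)
\le(1-\kappa)^{n/(2b)-1}\le C\,2^{-s'n}
\]
with some $s'>0$.

Apply Lemma~\ref{few} with $\delta=s'/2$. With probability tending to
$1$, we have $X_n\bmod2^n\in\Sigma(X_0,n,n)$. Now $\lambda_n$ has $n+1$
possible values, and $0\le y_n<4(3/2)^n<2^n$ for $n\ge5$. As in the proof
of Lemma~\ref{disperse}, this leaves at most
$(n+1)C_\delta2^{\delta n}$ values of $\xi_n$ once $X_0$ is given. The
last display then shows that $\PP(N_n(\xi_n)\ge n/2)\to0$, a
contradiction.

Let $\gamma>0$. Lemma~\ref{uniform} gives a $j$ with
$\EE_x\log\lambda_j<\gamma j$ for all $x$. The increments of
$\log\lambda_k$ are bounded. Azuma's inequality, applied to blocks of $j$
steps, gives a $c>0$ such that
$\PP_x(\lambda_k/\lambda_i>e^{3\gamma k})\le e^{-ck}$ for all large $k$
and all $0\le i\le k$. By the Borel--Cantelli lemma and \eqref{affine},
almost surely $1\le X_k\le(x+2k)e^{3\gamma k}$ for all large $k$. Let
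$\gamma\to0$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{main} does not prove the $3x+1$ conjecture. For the Poisson
noise of \S1 we have no control of the constants as $\epsilon\to0$. If
$\EE_x\tau$ stayed bounded in this limit, the exact orbit of $x$ would
reach $1$.

The conclusion of Theorem~\ref{drift} is a finite list of strict
inequalities, one for each class modulo $2^j$. It therefore survives when
$M$ and $R$ are conditioned to lie below a sufficiently large bound, and
so does the deduction of Theorem~\ref{main}. Thus there are also finitely
supported noises, perturbing an arbitrarily small proportion of the
steps, for which the theorem holds.

Lemma~\ref{path} has a deterministic consequence. Take $JL$ just above
$2\log x/\log(4/3)$, and finish with steps $x\mapsto\lceil x/2\rceil$.
It follows that for every $\delta>0$ there is a constant $C$ such that
each integer $x\ge1$ has an odd multiple $mx$, with $m\le C$, that can be
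brought to $1$ with at most $\delta\log x+C$ corrections.

The full support of $M$ was needed only for Lemma~\ref{fall}. Without
multipliers, the averaging in \S2 can use only the powers of $2$ and $3$
supplied by the iteration itself. It then leads to measures on $\RR/\ZZ$
invariant under multiplication by $2$ and $3$, whose classification is
Furstenberg's open problem. We do not know whether the chain of
Theorem~\ref{bern} reaches $1$ almost surely for every $\epsilon$.

\end{document}
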